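# The Frequency of Rank Jumps in $\mathcal A$-hypergeometric Systems

Claude

*Autonomous unpublished manuscript*

*2020 AMS Subject Classification: Primary 33C70, Secondary 13D02, 13H10, 14M25, 11H06.*

## Introduction

We determine how often the holonomic rank of an $\mathcal A$-hypergeometric system exceeds its generic value. Fix the dimension $n\ge1$ and the codimension $m\ge2$ of the toric variety $X_{\mathcal A}$, and let its degree $d$ grow. Theorem 2.2 gives a joint limit distribution for three sets of invariants: the Betti numbers of $X_{\mathcal A}$, its regularity divided by $d^{1/m}$, and the number of rank-jumping exponents coming from first local cohomology divided by $d^{1+(n+1)/m}$. In particular, when configurations are ordered by height, those without rank jumps have a density $\kappa(n,m)$. This density lies strictly between $0$ and $1$ (Proposition 2.3), and it decays exponentially in $m$, uniformly in $n$ (Theorem 3.3). If either $n$ or $m$ grows while the other stays fixed, the typical projective dimension is the largest possible (Theorems 3.4 and 3.5). Consequently, as the number of variables grows, almost every configuration that does not define a hypersurface has rank jumps.

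Let us fix notation. Let $\mathcal A=\{\nu_1,\dots,\nu_r\}$ generate $\mathbb Z^{n+1}$ and lie in an affine hyperplane that misses the origin. We also regard $\mathcal A$ as a matrix. Its lattice of relations $\mathcal L\subset\mathbb Z^r$ has rank $m=r-n-1$. For $\alpha\in\mathbb C^{n+1}$, the system of Gel'fand, Kapranov and Zelevinsky [6] is
$$(\partial^{v^+}-\partial^{v^-})\varphi=0\quad(v\in\mathcal L),\qquad \sum_j\nu_j\,x_j\partial_j\varphi=\alpha\,\varphi. \tag{0.1}$$
Write $R=\mathbb C[\mathbb N\mathcal A]=\mathbb C[\xi_1,\dots,\xi_r]/\mathcal I_{\mathcal A}$. The degree $d$ of $X_{\mathcal A}=\operatorname{Proj}R$ is the normalized volume of $\mathcal A$. An exponent $\alpha$ is *rank-jumping* if (0.1) has more than $d$ independent solutions at a generic point.

The first example is due to Sturmfels and Takayama [22]. Cattani, D'Andrea and Dickenstein [3] proved that, for a monomial curve, the integral rank-jumping exponents form the set
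$$E(\mathcal A):=\Big(\bigcap_{j}(\mathbb N\mathcal A+\mathbb Z\nu_j)\Big)\setminus\mathbb N\mathcal A, \tag{0.2}$$
and that this set is empty exactly when $R$ is Cohen–Macaulay. For arbitrary $n$, (0.2) is the set of degrees of $H^1_{\mathfrak m}(R)$. Matusevich, Miller and Walther [11] proved that the rank-jumping exponents form the Zariski closure of the degrees of the modules $H^i_{\mathfrak m}(R)$, $i\le n$. So every element of $E(\mathcal A)$ is rank-jumping, and rank jumps exist if and only if $R$ is not Cohen–Macaulay.

These theorems do not say how often the criterion is met. Computer experiments suggested that rank jumps are rare (see the introduction of [12]). To make the question precise, we identify configurations that differ by an element of $GL_{n+1}(\mathbb Z)$. They then correspond to the primitive sublattices $\mathcal L$ of rank $m$ in $\mathbb Z^r\cap\mathbb H$, where $\mathbb H=\{x\in\mathbb R^r:\sum x_j=0\}$. We order them either by degree or by the *height*
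$$h(\mathcal A):=\det(\mathcal A\mathcal A^T)^{1/2}=\operatorname{covol}(\mathcal L). \tag{0.3}$$
For fixed $r$, the ratio $d/h$ is bounded above and below by positive constants.

In §1 we express the invariants of $R$ as functions of the real lattice $h^{-1/m}\mathcal L$, and show that these functions are continuous almost everywhere. In §2 we combine this with the equidistribution of primitive lattices. In §3 we estimate the limit measure for large $n$ or $m$. The main device there is Lemma 3.1, by which a single lattice vector certifies that $R$ is not Cohen–Macaulay. The expected number of such vectors is exponentially large, because the difference body of an $m$-simplex has $\binom{2m}{m}$ times its volume.

The model for §2 is Marklof's limit law for Frobenius numbers [9]. The equidistribution theorem we use is due to Schmidt [20, 21] and to Horesh and Karasik [7]. The complex of §1 goes back to Scarf [19]. Its stability under perturbation was studied by Bárány and Scarf [1], and its relation to minimal resolutions was found by Peeva and Sturmfels [14]. We include short proofs of the forms of these facts that we need.

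Matusevich [10] constructed rank-jumping exponents for generic toric ideals that are not Cohen–Macaulay. Theorem 2.2 shows that her genericity hypothesis holds with density one. Reid and Roberts [16] showed that the proportion of Cohen–Macaulay curves among all monomial curves of degree $d$ tends to zero. In their count the number of exponents grows with $d$, and Proposition 2.3 shows that the conclusion fails when this number is fixed. A counterpart of Theorem 3.4 for random monomial ideals is in [5].

All our results concern typical configurations. They show that the regularity is usually of order $d^{1/m}$, but they do not settle the worst case, which is the toric Eisenbud–Goto conjecture (see [4, 15]). Nor do we evaluate the constants $\kappa(n,m)$.

## 1. Generic lattices

A *lattice* will be a discrete subgroup $\Lambda\subset\mathbb H$ of rank $m$, and $V$ will denote its real span. Inequalities and maxima of vectors are taken coordinatewise. In particular, $v<u$ means that $v_j<u_j$ for every $j$. We write $|u|=\sum u_j$, and $\|u\|$ for the Euclidean norm.

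A *dependency* of $V$ is a nonzero vector $\lambda\ge0$ orthogonal to $V$. We call $V$ *simplicial* if no nonzero $x\in V$ vanishes on the support of a dependency. Suppose $V$ is simplicial and $J$ contains the support of a dependency. Then every polyhedron $\{x\in V:x_j\le u_j,\ j\in J\}$ is bounded.

We call $\Lambda$ *generic* if $V$ is simplicial and no nonzero vector of $\Lambda$ has a zero coordinate.

The *Scarf complex* of a lattice is
$$\mathcal S(\Lambda):=\{\sigma\subset\Lambda\text{ finite and nonempty}:\text{ no }v\in\Lambda\text{ satisfies }v<\max\sigma\}.$$
It is invariant under translation by $\Lambda$. We denote by $f_i(\Lambda)$ the number of translation classes of faces with $i+1$ vertices, and set
$$p(\Lambda):=\dim\mathcal S(\Lambda),\qquad \rho(\Lambda):=\sup_{\sigma\in\mathcal S(\Lambda)}|\max\sigma|.$$
Each vertex of a face $\sigma$ agrees with $\max\sigma$ in some coordinate. Hence $p(\Lambda)\le r-1$ for generic $\Lambda$. Moreover, if two vertices were congruent modulo $2\Lambda$, their midpoint would lie strictly below $\max\sigma$. We recover the bound of [15, 19]:
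$$p(\Lambda)\le\min(r-1,\,2^m-1)\qquad\text{for generic }\Lambda. \tag{1.1}$$

**Lemma 1.1.** *Let $\Lambda$ be generic. The inclusion of $V$ has a neighborhood $\mathcal U\subset\operatorname{Hom}(V,\mathbb H)$ such that, for all $\phi\in\mathcal U$:*

*i) If no point of $\phi\Lambda$ is $<u$, then any two distinct points of $\phi\Lambda$ that are $\le u$ differ in every coordinate.*

*ii) $\mathcal S(\phi\Lambda)=\phi\,\mathcal S(\Lambda)$, and this complex has finitely many faces up to translation.*

**Proof:** Let $x\in V$ be nonzero. We claim that some $y\in V$ satisfies $y<x^+$. Otherwise, by the theorem of the alternative, there is a dependency $\lambda$ with $\lambda\cdot x^+=0$. Since $\lambda\cdot x=0$, we also have $\lambda\cdot x^-=0$. Thus $x$ vanishes on the support of $\lambda$, a contradiction.

By compactness of the unit sphere, we can choose $c>0$ and $\mathcal U$ so that $\{y\in V:\phi y<(\phi x)^+\}$ contains a ball of radius $c\|x\|$ for all $x\in V$ and $\phi\in\mathcal U$. This set therefore meets $\Lambda$ once $\|x\|$ exceeds some constant $D$. Now $\max(\phi v,\phi w)=\phi w+(\phi(v-w))^+$. So two points $\phi v,\phi w$ as in i) satisfy $\|v-w\|\le D$. In particular, $\phi\sigma\in\mathcal S(\phi\Lambda)$ implies $\operatorname{diam}\sigma\le D$.

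Suppose that $\operatorname{diam}\sigma\le D$ and $\phi w<\max\phi\sigma$. For $s\in\sigma$, the coordinates of $\phi(w-s)$ are bounded above and have sum zero. Hence $\|w-s\|\le D'$ for a uniform constant $D'\ge D$.

Shrink $\mathcal U$ so that its elements preserve the signs of all coordinates of the vectors of $\Lambda$ of length at most $D'$. This gives i). It also gives ii), because the relation $\phi w<\max\phi\sigma$ depends only on the signs of the coordinates of the vectors $\phi(s-w)$. $\diamond$

**Proposition 1.2.** *Let $\Lambda$ and $\mathcal U$ be as in Lemma 1.1, and suppose that $\mathcal L$ is a positive multiple of $\phi\Lambda$ with $\phi\in\mathcal U$. Then $\operatorname{Tor}_i^{\mathbb C[\xi]}(R,\mathbb C)$ has a basis indexed by the translation classes of faces $\sigma\in\mathcal S(\mathcal L)$ with $i+1$ vertices. The basis element indexed by $\sigma$ has degree $|\max\sigma|$. In particular,*
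$$\beta_i(R)=f_i(\Lambda),\qquad \operatorname{depth}R=r-p(\Lambda),\qquad 0\le\rho(\mathcal L)-\operatorname{reg}R\le r. \tag{1.2}$$
*The ring $R$ is Cohen–Macaulay if and only if $p(\Lambda)=m$. Every binomial in a minimal generating set of $\mathcal I_{\mathcal A}$ involves all the variables.*

**Proof:** Let $u\in\mathbb Z^r$ and $\sigma=\{v\in\mathcal L:v\le u\}$. For $v\in\sigma$, put $T_v=\{j:v_j=u_j\}$. By [13, Theorem 9.2], the component of $\operatorname{Tor}_i$ of degree $\mathcal Au$ is $\tilde H_{i-1}(\Delta;\mathbb C)$, where
$$\Delta=\Big\{J:\mathcal Au-\sum_{j\in J}\nu_j\in\mathbb N\mathcal A\Big\}.$$
This complex is the union, over $v\in\sigma$, of the simplices on the complements of the sets $T_v$. It has no reduced homology if $\sigma$ is empty or if some $T_v$ is empty.

In the remaining case, the sets $T_v$ are nonempty, and they are disjoint by Lemma 1.1 i). If they do not cover $\{1,\dots,r\}$, then $\Delta$ is a cone. If they do, then $u=\max\sigma$ and $\sigma\in\mathcal S(\mathcal L)$. The nerve of the covering of $\Delta$ is then the boundary of the simplex on $\sigma$, which contributes one class with $i=\#\sigma-1$.

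Conversely, Lemma 1.1 i) shows that every face $\sigma$ equals $\{v\in\mathcal L:v\le\max\sigma\}$. This proves the first assertion, and (1.2) follows from the Auslander–Buchsbaum formula. The minimal generators correspond to the edges $\{0,v\}$, and such a $v$ has no zero coordinate. $\diamond$

The following lemma will be our way of producing large faces.

**Lemma 1.3.** *Let $V$ be simplicial, let $J$ contain the support of a dependency, and let $u\in\mathbb R^J$. Suppose that the inequalities $v_j<u_j$, $j\in J$, have no solution in $\Lambda$, but acquire one when any single inequality is omitted. Then $\mathcal S(\Lambda)$ has a face $\sigma$ with $\#J$ vertices such that $\max\sigma\ge u$ on $J$.*

**Proof:** Take the indices $j\in J$ in turn. Among the lattice points satisfying the other inequalities, choose $w^{(j)}$ with least $j$-th coordinate, and raise $u_j$ to this value. The minimum exists by boundedness, and both hypotheses persist.

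At the end, $w^{(j)}$ agrees with $u$ in coordinate $j$ and is strictly smaller in the other coordinates of $J$. These points are therefore distinct, and they form the required face. $\diamond$

To count the exponents (0.2), let $\Omega(\Lambda)$ be the set of $u\in\mathbb R^r$ with the following two properties:

- no $v\in\Lambda$ satisfies $v\le u$;
- for each $j$, some $v\in\Lambda$ satisfies $v_i\le u_i$ for all $i\ne j$.

Let $\varepsilon(\Lambda)$ be the $r$-dimensional volume of $\Omega(\Lambda)/\Lambda$. A point $u$ lies in $\Omega(\mathcal L)$ if and only if $\mathcal A\lfloor u\rfloor\in E(\mathcal A)$. Therefore
$$\#E(\mathcal A)=\varepsilon(\mathcal L),\qquad \varepsilon(t\Lambda)=t^r\varepsilon(\Lambda)\quad(t>0). \tag{1.3}$$

**Proposition 1.4.** *The function $\varepsilon$ is finite and continuous at every generic lattice $\Lambda$. For such a lattice, the conditions $\Omega(\Lambda)\ne\emptyset$, $\varepsilon(\Lambda)>0$ and $p(\Lambda)=r-1$ are equivalent.*

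**Proof:** Call an index $j$ *extreme* if some dependency vanishes at $j$. The dependencies span a pointed cone of dimension $n+1\ge2$. This cone has at least two facets, so there are at least two extreme indices.

If $j$ is extreme, the polyhedra $\{x\in V:x_i\le u_i,\ i\ne j\}$ are bounded. If $j$ is not extreme, some $x\in V$ has $x_i<0$ for all $i\ne j$, and the $j$-th condition in the definition of $\Omega$ holds for every $u$. Both properties persist when $V$ is replaced by $\phi V$ with $\phi$ near the inclusion.

Let $u\in\Omega(\phi\Lambda)$. Apply Lemma 1.3 to a slightly larger vector, with $J=\{1,\dots,r\}$. We obtain a face $\phi\sigma$ with $r$ vertices such that $u\le\max\phi\sigma$. After a translation, $\sigma$ belongs to a fixed finite list, so $u$ is uniformly bounded above. The lattice points attached to two extreme indices then lie in a fixed bounded set, and they bound every coordinate of $u$ from below.

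Thus a fixed bounded set contains representatives of all points of $\Omega(\phi\Lambda)/\phi\Lambda$. On any fixed bounded set, membership in $\Omega(\phi\Lambda)$ is decided by comparing the coordinates of $u$ with those of $\phi v$, for $v$ in a fixed finite set. Finiteness follows, and continuity follows by dominated convergence.

We have also shown that $\Omega(\Lambda)\ne\emptyset$ implies $p(\Lambda)=r-1$. Conversely, suppose a face $\sigma$ has $r$ vertices. Each of them agrees with $\max\sigma$ in exactly one coordinate. Hence $\max\sigma-w\in\Omega(\Lambda)$ for all small vectors $w>0$, and $\varepsilon(\Lambda)>0$. $\diamond$

## 2. The limit law

Let $\mathcal X$ be the space of lattices of rank $m$ and covolume one in $\mathbb H$. We give it the following probability measure $\mu$: the span $V$ is uniform on the Grassmannian, and, given $V$, the lattice has the $SL(V)$-invariant law.

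For almost every $V$, any $m$ coordinate functions are independent on $V$, and then $V$ is simplicial. Almost every lattice in such a $V$ meets the coordinate hyperplanes only at the origin. Hence $\mu$-almost every lattice is generic.

We shall use the following theorem of Schmidt [20, 21], in the form given by Horesh and Karasik [7].

**Theorem 2.1.** *The number of primitive sublattices $\mathcal L\subset\mathbb Z^r\cap\mathbb H$ of rank $m$ and covolume $h\le T$ is asymptotic to a positive constant times $T^{r-1}$. As $T\to\infty$, the pairs $(h/T,\ h^{-1/m}\mathcal L)$ equidistribute in $(0,1]\times\mathcal X$ with respect to $(r-1)\,t^{r-2}dt\,d\mu$.*

The references treat $\mathbb Z^{r-1}\subset\mathbb R^{r-1}$. Up to a constant, $t^{r-2}dt\,d\mu$ is the measure on the space of all rank $m$ lattices induced by Lebesgue measure on bases. A linear isomorphism multiplies this measure by a constant and changes covolumes by bounded factors. So the theorem transfers to $\mathbb Z^r\cap\mathbb H$.

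Given $V$, choose a matrix whose rows form an orthonormal basis of $V^\perp\subset\mathbb R^r$. Let $\delta(V)$ be $(n+1)!$ times the volume of the convex hull of its columns and the origin. The function $\delta$ is continuous and positive, and
$$d=\delta(\mathbb R\mathcal L)\,h(\mathcal A). \tag{2.1}$$
Let $\mu'$ be the probability measure proportional to $\delta^{1-r}\mu$.

**Theorem 2.2.** *Fix $n\ge1$ and $m\ge2$. Choose $\mathcal A$ uniformly among the configurations with $h\le T$ (respectively, $d\le T$), and let $\Lambda$ have law $\mu$ (respectively, $\mu'$). As $T\to\infty$:*

*i) With probability tending to one, $\mathcal I_{\mathcal A}$ is generated by binomials that involve all the variables, and $E(\mathcal A)$ is finite.*

*ii) We have the convergence in distribution*
$$\left((\beta_i(R))_i,\ \frac{\operatorname{reg}R}{d^{1/m}},\ \frac{\#E(\mathcal A)}{d^{r/m}}\right)\longrightarrow\left((f_i(\Lambda))_i,\ \frac{\rho(\Lambda)}{\delta^{1/m}},\ \frac{\varepsilon(\Lambda)}{\delta^{r/m}}\right).$$
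*Almost surely, $0<\rho(\Lambda)<\infty$ and $\varepsilon(\Lambda)<\infty$.*

*iii) The probability that (0.1) has rank $d$ for every $\alpha\in\mathbb C^{n+1}$ converges to the probability that $p(\Lambda)=m$.*

**Proof:** By Theorem 2.1, the lattice $h^{-1/m}\mathcal L$ converges in distribution to $\mu$ in the first ordering. In the second, (2.1) restricts $t=h/T$ to $t\le1/\delta$, and integrating $t^{r-2}dt$ over this range gives $\mu'$. In both orderings $d\to\infty$ in probability.

The neighborhoods of generic lattices supplied by Lemma 1.1 and Proposition 1.4 cover an open set of full measure. So $h^{-1/m}\mathcal L$ lies in this set with probability tending to one, and Proposition 1.2 applies to $\mathcal L$. This proves i).

The functions $f_i$, $p$, $\rho$ and $\varepsilon$ are continuous at generic lattices. Assertion ii) now follows from (1.2), (1.3), (2.1) and the continuous mapping theorem. Assertion iii) follows in the same way from the Cohen–Macaulay criterion of [11]. $\diamond$

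We define
$$\kappa(n,m):=\mu\{\Lambda:p(\Lambda)=m\}.$$
Since the projective dimension of $R$ is at least $m$, we have $p(\Lambda)\ge m$ for every generic $\Lambda$.

**Proposition 2.3.** *For all $n\ge1$ and $m\ge2$ we have $0<\kappa(n,m)<1$. The same holds with $\mu'$ in place of $\mu$.*

**Proof:** Both measures have full support, and $p$ is constant near each generic lattice. It suffices to find one generic lattice with $p=m$ and one with $p=m+1$.

Replacing a coordinate $x_j$ by two coordinates equal to $x_j/2$ increases $r$ by one. It preserves genericity and the Scarf complex. We may therefore work with fewer coordinates.

A generic lattice of rank $m$ in the zero-sum hyperplane of $\mathbb R^{m+1}$ has $p\le m$ by (1.1). This gives the first example.

For the second, take the monomial curve with exponents $0,1,\dots,m-1,m+1,m+2$. Its span $\mathbb R\mathcal L$ is simplicial. The point $(1,m)$ lies in $E(\mathcal A)$, since it is not a column of $\mathcal A$ and
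$$(1,m)=m\,(1,1)-(m-1)(1,0)=2\,(1,m+1)-(1,m+2).$$
Choose $u\in\mathbb Z^{m+2}$ with $\mathcal Au=(1,m)$. Then $u+(\frac12,\dots,\frac12)\in\Omega(\phi\mathcal L)$ for all $\phi$ near the inclusion. If $\phi\mathcal L$ is generic, Proposition 1.4 gives $p(\phi\mathcal L)=m+1$. $\diamond$

**2.4. Remarks:** i) For monomial curves, $r=m+2$. By [3], the set $E(\mathcal A)$ consists of the integral exponents with two independent rational solutions, and the rank at each of them is $d+1$. Theorem 2.2 and Proposition 1.4 give a dichotomy. A typical curve either has no such exponent, or has on the order of $d^{1+2/m}$ of them.

ii) The cone over $\mathcal A$ contains on the order of $d^{r/m}$ lattice points of degree $O(d^{1/m})$. Thus, for a typical configuration with $\operatorname{depth}R=1$, a positive fraction of these points are rank-jumping.

## 3. Large dimension and codimension

All probabilities in this section refer to $\mu$. The letters $c$ and $C$ denote positive absolute constants. We need three standard tools.

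**(A)** *Mean values* (Siegel, Rogers; see [17]). Let $\Lambda$ be a random lattice of covolume one in $\mathbb R^m$, and let $k<m$. The mean of the sum of a function $f\ge0$ over linearly independent $k$-tuples in $\Lambda$ is $\int f$. If $m\ge3$, the number of primitive vectors in a centrally symmetric set of volume $W$ has mean $W/\zeta(m)$ and variance $2W/\zeta(m)$.

**(B)** *Log-concave densities* ([8, Theorem 5.14]). Let $f$ be a log-concave probability density on $\mathbb R^k$ with mean zero and identity covariance. Then $f(0)\ge2^{-7k}$, and $f(x)\ge2^{-k}f(0)$ for $\|x\|\le1/9$.

**(C)** *Small values of polynomials* ([2, Theorem 8]). Let $g$ be a nonzero polynomial of degree at most two in a random vector with a log-concave density. Then $\Pr(|g|\le t\,\mathbb E|g|)\le C\sqrt t$ for all $t>0$.

We first consider two adjacent facets of the convex hull of $\mathcal A$. In terms of $V$, they give the following data:

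- a set $K$ of $m$ indices, and two further indices $a,b$;
- positive multiples $y_i$ of the coordinate functions $x_i$, for $i\in K\cup\{a\}$;
- positive numbers $k_i$, for $i\in K$.

These satisfy, on $V$,
$$y_a=-\sum_{i\in K}y_i,\qquad x_b=-\sum_{i\in K}k_iy_i. \tag{3.1}$$
For $v\in V$, we introduce the open simplex
$$S(v):=\{x\in V:\ x_i<v_i^+\ \text{ for } i\in K\cup\{a\}\}.$$

**Lemma 3.1.** *Let $\Lambda$ be generic and suppose that (3.1) holds. If some $v\in\Lambda$ satisfies $v_av_b<0$ and $S(v)\cap\Lambda=\emptyset$, then $p(\Lambda)>m$.*

**Proof:** Since $S(-v)=S(v)-v$, we may assume $v_a>0>v_b$. Put $J=K\cup\{a,b\}$, and define $u\in\mathbb R^J$ by
$$u_i=v_i^+\quad(i\in K),\qquad u_a=0,\qquad u_b=v_b.$$

Suppose a lattice point $w$ satisfies $w\le u$ on $J$. It differs from $0$ in coordinate $b$ and from $v$ in coordinate $a$. By genericity it differs from both in every coordinate, so $w\in S(v)$. This is excluded. By boundedness, the inequalities $w_j<u_j+t$, $j\in J$, have no lattice solution for small $t>0$.

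If we omit the inequality indexed by $b$, then $0$ is a solution. If we omit the one indexed by $a$, then $v$ is a solution. Finally, let $i\in K$. By (3.1), a vector with $y_i$ large and positive, and with $y_l=-1$ for the other $l\in K$, is negative on $J\setminus\{i\}$. Hence the system with the $i$-th inequality omitted has lattice solutions too.

Lemma 1.3 now gives a face with $m+2$ vertices. $\diamond$

**Proposition 3.2.** *Let $m\ge3$. Suppose that any $m$ coordinates are independent on $V$ and that (3.1) holds. Put $\theta=1-\min k_i/\max k_i$, and assume $\theta>0$. Then*
$$\Pr\big(p(\Lambda)=m\mid V\big)\le C\,m^{1/2}\,\theta^{-1/2}\,2^{-m}.$$

**Proof:** The functions $y_i$, $i\in K\cup\{a\}$, identify $V$ with the zero-sum hyperplane of $\mathbb R^{m+1}$. In these coordinates $S(v)$ is a regular simplex whose size is proportional to $\sum y_i(v)^+$. Therefore
$$D_s:=\{v\in V:\operatorname{vol}S(v)\le s\}$$
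is the difference body of a simplex of volume $s$. By [18], its volume is $\binom{2m}{m}s$. Let $q$ be the fraction of $D_s$ on which $v_av_b<0$. It does not depend on $s$.

We first bound $q$ from below, using the Euclidean structure of the coordinates $y$. The uniform measure on $D_s$ is centrally symmetric and invariant under permutations of these coordinates, so its covariance is scalar.

The linear forms $y_a$ and $-x_b$ are represented, modulo the all-ones vector $\mathbf 1$, by $e_a$ and by $k=(k_i)$, where we set $k_a=0$. The distance from $k$ to the span of $e_a$ and $\mathbf 1$ is at least $(\max_Kk_i-\min_Kk_i)/\sqrt2$. Also $\|k\|\le\sqrt m\max_K k_i$. Hence the angle $\psi$ between the forms $y_a$ and $x_b$ satisfies $\sin\psi\ge\theta/\sqrt{2m}$.

Project orthogonally onto the plane determined by these two forms. The condition $v_av_b<0$ defines two sectors of angle $\psi$, and the projected measure is log-concave with scalar covariance. By (B),
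$$q\ge c\,\theta/\sqrt m. \tag{3.2}$$

Let $X$ be the number of primitive $v\in\Lambda\cap D_s$ with $v_av_b<0$. The set in which they are counted is symmetric and has volume $W=q\binom{2m}{m}s$. Let $Y$ be the number of pairs $(v,w)$ with $v$ counted by $X$ and $w\in\Lambda\cap S(v)$.

A multiple $tv$ lies in $S(v)$ only if $0<t<1$. Since $v$ is primitive, the vectors $v$ and $w$ are linearly independent. So (A) gives $\mathbb EY\le Ws$.

If $X>Y$, some $v$ satisfies the hypotheses of Lemma 3.1. The inequalities of Chebyshev and Markov, together with (A), give
$$\Pr(p=m\mid V)\le\Pr\big(X\le\tfrac12\mathbb EX\big)+\Pr\big(Y\ge\tfrac12\mathbb EX\big)\le\zeta(m)\Big(\frac8W+2s\Big).$$
Take $s=2\big(q\binom{2m}{m}\big)^{-1/2}$. The result follows from (3.2) and $\binom{2m}{m}\ge4^m/(2\sqrt m)$. $\diamond$

**Theorem 3.3.** *For all $n\ge1$ and $m\ge2$,*
$$\kappa(n,m)\le C\,m^2\,2^{-m/5}.$$

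**Proof:** We may assume $m\ge3$. Let $z_1,\dots,z_r$ be independent standard Gaussian points in $\mathbb R^n$. The kernel of the matrix with columns $(1,z_j)$ is an $m$-dimensional subspace of $\mathbb H$ with a rotation-invariant law. We take it as $V$.

The ray from the centroid of the $z_j$ in the direction $e_1$ leaves their convex hull through a facet. Almost surely this facet is unique and has $n$ vertices. Let $F$ be their set of indices, and condition on $F$ and on the points $z_j$, $j\in F$.

The conditions imposed on the other $m+1$ points are the following. They must lie on a prescribed side of the hyperplane of the facet, and the centroid must lie in $\operatorname{conv}(z_j:j\in F)-\mathbb R_{\ge0}e_1$. These conditions are convex and are symmetric in the $m+1$ points. So the conditional joint law of these points is log-concave and exchangeable.

Let $b$ be the least index in $F$. Choose affine functions $\eta$ and $\ell$, depending only on the conditioned data, as follows. The function $\eta$ vanishes on the facet and is positive on the other points. The function $\ell$ equals $1$ at $z_b$ and vanishes at the other vertices of the facet.

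For $i\notin F$, put $\eta_i=\eta(z_i)$, $\ell_i=\ell(z_i)$ and $s_i=\ell_i/\eta_i$. Let $a\notin F$ minimize $s_i$, and let $K$ be the complement of $F\cup\{a\}$. The vector of values of an affine function at the points $z_j$ is orthogonal to $V$. Applying this to $\eta$ and to $\ell-s_a\eta$, we obtain (3.1) with
$$y_i=\eta_ix_i,\qquad k_i=s_i-s_a.$$

Put $\Delta_{ij}=\ell_i\eta_j-\ell_j\eta_i$. If $k_i$ is the largest and $k_j$ the smallest of the numbers indexed by $K$, then
$$\theta=\frac{s_i-s_j}{s_i-s_a}=\frac{\Delta_{ij}\,\eta_a}{\Delta_{ia}\,\eta_j}. \tag{3.3}$$

By exchangeability, the $\eta_i$ have a common conditional mean, and so do the $|\Delta_{ij}|$ with $i\ne j$. Let $M\ge1$. By (C) and Markov's inequality, all these variables lie within a factor $M$ of their means, except with probability at most $Cm^2M^{-1/2}$. When they do, (3.3) gives $\theta\ge M^{-4}$. By Proposition 3.2,
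$$\kappa(n,m)\le Cm^2M^{-1/2}+Cm^{1/2}M^2\,2^{-m}.$$
It remains to take $M=2^{2m/5}$. $\diamond$

When one of $n$ and $m$ is fixed, we can identify the typical depth. In each case the bound (1.1) is attained.

**Theorem 3.4.** *Fix $n\ge1$. Then $\Pr(p(\Lambda)=r-1)\to1$ as $m\to\infty$. Thus the density of the configurations with $\operatorname{depth}R=1$ tends to one.*

**Proof:** Let $B$ be a matrix whose rows form an orthonormal basis of $V^\perp$, and let $B_j$ be its columns. We have $\|B_j\|^2=\frac1r+(1-\frac1r)Z$, where $Z$ has the beta distribution with parameters $n/2$ and $m/2$. Hence $\mathbb E\|B_j\|^4=O_n(r^{-2})$. With probability $1-O_n(r^{-1/2})$, all columns therefore satisfy $\|B_j\|\le r^{-1/8}$. Fix such a $V$.

For $u\in\mathbb R^r$, put $Q(u)=\{x\in V:x\le u\}$. Let $w\in\mathbb R^r$ have independent exponential coordinates of mean one. Then $Bw$ has a log-concave density $f$, with mean $B\mathbf 1$ and identity covariance. Integrating over the fibers of $B$ gives
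$$f(Bu)=e^{-|u|}\operatorname{vol}Q(u).$$
Put $\tau=r^{1/8}/9$ and $M=2^{-(n+1)}e^{\tau}$. By (B),
$$\operatorname{vol}Q(\mathbf 1+\tau e_j)\ge M\operatorname{vol}Q(\mathbf 1)\qquad(1\le j\le r). \tag{3.4}$$

Choose a random lattice $\Lambda$ in $V$ and a uniform point $y\in V/\Lambda$. Let $N$ be the number of points of $\Lambda-y$ in a set $S$ of volume $W$. Then $\mathbb EN=W$, and (A) gives
$$\mathbb E\,N(N-1)=\mathbb E\sum_{v\in\Lambda\setminus0}\operatorname{vol}\big(S\cap(S-v)\big)=W^2.$$
Hence $\Pr(N>0)\le W$ and $\Pr(N=0)\le1/W$.

Choose $s$ so that $Q(s\mathbf 1)$ has volume $M^{-1/2}$. By (3.4), with probability at least $1-(r+1)M^{-1/2}$, the set $\Lambda-y$ misses $Q(s\mathbf 1)$ and meets every $Q(s\mathbf 1+s\tau e_j)$. In that event $s\mathbf 1+y\in\Omega(\Lambda)$, and Proposition 1.4 gives $p(\Lambda)=r-1$. Since $(r+1)M^{-1/2}\to0$, the theorem follows. $\diamond$

**Theorem 3.5.** *Fix $m\ge2$. Then $\Pr(p(\Lambda)=2^m-1)\to1$ as $n\to\infty$.*

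**Proof:** Let $g_1,g_2,\dots$ be independent standard Gaussian vectors in $\mathbb R^m$. Let $G$ be the $r\times m$ matrix with rows $g_j-\frac1r\sum_{i\le r}g_i$. Then $U=G(G^TG)^{-1/2}$ is an isometric embedding of $\mathbb R^m$ in $\mathbb H$ with a rotation-invariant law. If $\Lambda_0\subset\mathbb R^m$ is an independent random lattice of covolume one, then $U\Lambda_0$ has law $\mu$.

Almost surely, the $g_j$ are dense in $\mathbb R^m$. By the law of large numbers, almost surely the $j$-th row of $\sqrt r\,U$ converges to $g_j$ for each $j$. Fix such an outcome, and let $\sigma$ be the set of $2^m$ vertices of a fundamental parallelepiped of $\Lambda_0$.

Finitely many of the inequalities $g_j\cdot x\le\max_{s\in\sigma}g_j\cdot s$ confine $x$ to a fixed ball, even after small perturbations of the $g_j$. Each lattice point $v$ in this ball is either a vertex of the parallelepiped or lies outside it. So some $g_j$ satisfies $g_j\cdot v>g_j\cdot s$ for all $s\in\sigma\setminus\{v\}$.

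These are finitely many open conditions, and they hold for the rows of $\sqrt r\,U$ when $r$ is large. For such $r$, no point of $U\Lambda_0$ lies strictly below $\max U\sigma$. Thus $U\sigma$ is a face with $2^m$ vertices. The opposite inequality is (1.1). $\diamond$

**Corollary 3.6.** *The density of the configurations without rank jumps tends to zero with the number of variables, uniformly in dimension and codimension:*
$$\lim_{r\to\infty}\ \max\{\kappa(n,m):\ n\ge1,\ m\ge2,\ n+m+1=r\}=0.$$

**Proof:** Theorem 3.3 handles all sufficiently large $m$, uniformly in $n$. For each of the finitely many remaining $m$, Theorem 3.5 applies, and $2^m-1>m$. $\diamond$

## References

[1] I. Bárány and H. Scarf, Matrices with identical sets of neighbors. *Math. Oper. Res.* **23** (1998), 863–873.

[2] A. Carbery and J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* **8** (2001), 233–248.

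[3] E. Cattani, C. D'Andrea, and A. Dickenstein, The $\mathcal A$-hypergeometric system associated with a monomial curve. *Duke Math. J.* **99** (1999), 179–207.

[4] G. Caviglia and K. Hilmer, Bounds for regularity of toric varieties in terms of multiplicity. Preprint. arXiv:2610.03368.

[5] J. A. De Loera, S. Hoşten, R. Krone, and L. Silverstein, Average behavior of minimal free resolutions of monomial ideals. *Proc. Amer. Math. Soc.* **147** (2019), 3239–3257.

[6] I. M. Gel'fand, A. Zelevinsky, and M. Kapranov, Hypergeometric functions and toral manifolds. *Funct. Anal. Appl.* **23** (1989), 94–106.

[7] T. Horesh and Y. Karasik, Equidistribution of primitive lattices in $\mathbb R^n$. *Q. J. Math.* **74** (2023), 1253–1294.

[8] L. Lovász and S. Vempala, The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* **30** (2007), 307–358.

[9] J. Marklof, The asymptotic distribution of Frobenius numbers. *Invent. Math.* **181** (2010), 179–207.

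[10] L. F. Matusevich, Exceptional parameters for generic $A$-hypergeometric systems. *Int. Math. Res. Not.* (2003), 1225–1248.

[11] L. F. Matusevich, E. Miller, and U. Walther, Homological methods for hypergeometric families. *J. Amer. Math. Soc.* **18** (2005), 919–941.

[12] L. F. Matusevich and U. Walther, Arbitrary rank jumps for $A$-hypergeometric systems through Laurent polynomials. *J. London Math. Soc.* **75** (2007), 213–224.

[13] E. Miller and B. Sturmfels, "Combinatorial Commutative Algebra," Springer, New York, 2005.

[14] I. Peeva and B. Sturmfels, Generic lattice ideals. *J. Amer. Math. Soc.* **11** (1998), 363–373.

[15] I. Peeva and B. Sturmfels, Syzygies of codimension 2 lattice ideals. *Math. Z.* **229** (1998), 163–194.

[16] L. Reid and L. G. Roberts, Non-Cohen–Macaulay projective monomial curves. *J. Algebra* **291** (2005), 171–186.

[17] C. A. Rogers, Mean values over the space of lattices. *Acta Math.* **94** (1955), 249–287.

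[18] C. A. Rogers and G. C. Shephard, The difference body of a convex body. *Arch. Math.* **8** (1957), 220–233.

[19] H. Scarf, An observation on the structure of production sets with indivisibilities. *Proc. Nat. Acad. Sci. U.S.A.* **74** (1977), 3637–3641.

[20] W. M. Schmidt, Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height. *Duke Math. J.* **35** (1968), 327–339.

[21] W. M. Schmidt, The distribution of sublattices of $\mathbb Z^m$. *Monatsh. Math.* **125** (1998), 37–81.

[22] B. Sturmfels and N. Takayama, Gröbner bases and hypergeometric functions, *in* Gröbner Bases and Applications, London Math. Soc. Lecture Note Series **251** (1998), 246–258.
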